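\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hyp}[theorem]{Hypothesis}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[The Boussinesq hierarchy in infinite genus]{Almost Periodic Solutions of the Boussinesq Hierarchy on Trigonal Curves of Infinite Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the theta function representation of algebro-geometric solutions of the Boussinesq (Bsq) hierarchy to real trigonal curves with infinitely many ovals. The gaps need not be small and may accumulate at finite points. We assume that they have finite moments and that their complement is homogeneous in the sense of Carleson. The finite-genus formulas then converge uniformly on an infinite-dimensional torus. Their limits are global smooth solutions of the entire hierarchy, almost periodic in space and time. The result holds for every Gelfand--Dickey hierarchy.
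\end{abstract}

\maketitle

\section{Introduction}

The ``good'' Boussinesq (Bsq) system
\begin{equation}
q_{0,t}+\tfrac16q_{1,xxx}+\tfrac23q_1q_{1,x}=0,\qquad q_{1,t}-2q_{0,x}=0
\end{equation}
is the member $r=2$ of the hierarchy
\begin{equation}\label{hier}
\pa_{t_r}L=[(L^{r/3})_+,L],\qquad L=\pa_x^3+q_1\pa_x+\tfrac12q_{1,x}+q_0,\qquad t_1=x .
\end{equation}
Dickson, Gesztesy, and Unterkofler \cite[Thm.~6.5]{DGU} represented the solutions attached to a nonsingular trigonal curve of finite genus in the form
\begin{equation}\label{im}
q_1=3\,\pa_x^2\ln\theta+c_1,\qquad q_0=\tfrac32\,\pa_x\pa_{t_2}\ln\theta+c_0 ,
\end{equation}
where the argument of the Riemann theta function $\theta$ moves linearly with the times. The subject of this paper is the extension of \eqref{im} to infinite genus.

We first recall what is known. In finite genus, \eqref{im} belongs to Krichever's general scheme \cite{Kr77}. The real regular solutions within that scheme were described by Dubrovin and Natanzon \cite{DN} in terms of M-curves. Recent treatments of the Bsq and Gelfand--Dickey hierarchies, also in finite genus, are \cite{BS} and \cite{ZZ}.

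In infinite genus the hyperelliptic case is well developed. After McKean and Trubowitz \cite{MT} and Levitan \cite{Le}, Sodin and Yuditskii \cite{SY} proved almost periodicity of reflectionless Schr\"odinger potentials with finite total gap length and spectrum homogeneous in the sense of Carleson \cite{Ca}. The corresponding results for the KdV flows are in \cite{BDGL,EVY,LY}, and for the defocusing NLS flows in \cite{FLLZ,Zha}. These works rest on the spectral theory of self-adjoint operators with a two-sheeted spectral curve. Without spectral hypotheses, almost periodicity can be lost under the KdV flow \cite{CKV}.

The operator $L$ is not self-adjoint, and its curve has no hyperelliptic involution. For it, infinite genus has been studied in the case of small periodic coefficients, by McKean \cite{Mc} and recently by Badanin and Korotyaev \cite{BK}. The infinite-genus theories of Krichever \cite{Kr89} and of Feldman, Kn\"orrer, and Trubowitz \cite{FKT} for the KP equation concern surfaces whose handles are eventually small and separated, and escape to infinity. We are not aware of an analog of the Sodin--Yuditskii theorem for a scalar operator of order greater than two.

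Our principal result, Theorem~\ref{main}, provides such an analog for the whole Bsq hierarchy. We prescribe infinitely many gaps with finite moments and homogeneous complement, for example the gaps of a homogeneous Cantor set, and one phase for each gap. The normalized theta functions of the truncated curves then converge, and their limit gives, through \eqref{im}, a global smooth solution that is almost periodic in all variables. No smallness, separation, periodicity, or Diophantine condition is imposed. The theorem concerns real solutions. We do not claim that homogeneity is necessary, and we do not address uniqueness for the Cauchy problem.

The proof uses a singular integral equation on the gaps. For hyperelliptic curves, problems of this kind appear in \cite{DIZ,MN,BNT}, and their solvability follows from a reflection symmetry as in X.~Zhou's vanishing lemma \cite{XZ}. In our situation that symmetry is only local. We combine it with a two-constants argument of Logvinenko--Sereda type (cf.~\cite{HJ}) to invert the principal part of the equation, uniformly in the genus and the phases. The remainder is compact. It creates no kernel because the Szeg\H{o} kernel of an M-curve has no zeros off the ovals.

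Section~\ref{s2} introduces the curves and recalls the finite-genus formulas. Section~\ref{s3} derives the integral equation. Section~\ref{s4} solves it and constructs the potentials. Section~\ref{s5} treats the time dependence and shows that the solutions are in general neither algebro-geometric nor periodic. Section~\ref{s6} extends the result to operators of arbitrary order. Appendix~\ref{app} contains two lemmas from function theory.

\section{The Boussinesq Hierarchy and Its Real Curves}\label{s2}

Fix $a\in\R$ and put $z(k)=k^3+ak$. Let $\rho(\la)$ be the distance from $\la$ to the critical values $\pm2(-a/3)^{3/2}$ of this cubic. Let $I$ be the set of real $\la$ for which $z(k)=\la$ has nonreal roots. Thus $I=\R$ if $a>0$, and $I=\{|\la|>2(-a/3)^{3/2}\}$ if $a\le0$.

We denote the two nonreal roots by $k_1(\la)\in\C_+$ and $k_2(\la)=\overline{k_1(\la)}$, and continue them analytically to a neighborhood of $I$ (Lemma~\ref{koebe}). We fix a continuous branch of $\sqrt{k_1'}$ on $I$ and let $\sqrt{k_2'}$ be its complex conjugate. The set $\Lambda=k_1(I)$ consists of one or two analytic arcs. The following is assumed in Sections \ref{s2}--\ref{s5}.

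\begin{hyp}\label{H}
The gaps $G_j=[\alpha_j,\beta_j]\subset I$, $j\in\N$, are pairwise disjoint, and $\alpha_j<\beta_j$. With $G=\bigcup_jG_j$ and $E=\R\setminus\bigcup_j(\alpha_j,\beta_j)$:
\begin{enumerate}
\item[(i)] There is $\eta>0$ such that $|E\cap(\la-\delta,\la+\delta)|\ge\eta\delta$ for all $\la\in E$ and $\delta>0$.
\item[(ii)] $\int_G(1+|\la|)^m\rho(\la)^{-1}d\la<\infty$ for all $m\in\N$.
\end{enumerate}
\end{hyp}

Condition (ii) is automatic if $G$ lies in a compact subset of $I$. Condition (i) holds, for instance, for the Cantor construction that removes a middle proportion $\ep_n\le1/2$ of each remaining interval at the $n$th step, provided $\sum\ep_n<\infty$.

Put $K_j=k_1(G_j)$. For $N\in\N$ let
\[
\Pi_N=\C_+\setminus\bigcup_{j\le N}K_j,\qquad D_N=\C\setminus\bigcup_{j\le N}(K_j\cup K_j^*),
\]
where $K_j^*$ is the mirror image of $K_j$. Let $\mathcal K_N$ be the Schottky double of $\Pi_N$. It is obtained from $D_N\cup\{\infty\}$ by gluing each point $k$ on a bank of $K_j$ to its mirror image $\bar k$. This is an M-curve of genus $N$. Its ovals are $\Gamma_0=\R\cup\{\infty\}$ and the curves $\Gamma_j$ formed by the two banks of $K_j$.

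Since $z$ is real on all ovals, it is a meromorphic function on $\mathcal K_N$. Its only pole is a triple pole at the point $P_\infty$ given by $k=\infty$. Hence $\mathcal K_N$ is a three-sheeted curve of Bsq type, and the $\alpha_j,\beta_j$, $j\le N$, are among its branch points. Near $P_\infty$ we write $\kappa=z^{1/3}=k+O(k^{-1})$.

We take $\Gamma_1,\dots,\Gamma_N$ as $a$-cycles. Let $v_j$ be the bounded harmonic function on $\Pi_N$ that vanishes on $\R$, is constant on each $K_i$, and has outward flux $2\pi\delta_{ij}$ through $\Gamma_i$. The matrix $T_{ij}=v_j|_{K_i}$ is symmetric and positive definite, and $iT/\pi$ is the period matrix. The theta function, rescaled to period $2\pi$, is
\[
\Theta_N(Z)=\sum_{n\in\Z^N}\exp(-n\cdot Tn+in\cdot Z).
\]
By Poisson summation it is positive for real $Z$. We put $F_N=\ln\Theta_N$, and regard functions on $\T^N$ as functions on $\T^\infty=(\R/2\pi\Z)^{\N}$, which carries the product topology.

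The correspondingly rescaled Abel map $A$ is determined by $\Im A_j=v_j$ on $\Pi_N$ and $A(P_\infty)=0$. It is single-valued modulo $2\pi\Z^N$ on $D_N$, and $A(\bar k)=\overline{A(k)}$.

Let $p_r=\kappa^r+O(\kappa^{-1})$ be the Abelian integral of the second kind with vanishing $a$-periods and no other pole. It is single-valued on $D_N$, real on $\R$, and its imaginary part is constant on each $\Gamma_j$. We define
\begin{equation}\label{U}
U^{(r)}_{j,N}=2\Im p_r|_{K_j},\qquad \pa_r=\sum_{j\le N}U^{(r)}_{j,N}\,\frac{\pa}{\pa Z_j}.
\end{equation}
Since $p_{3l}=z^l$, the vectors $U_N^{(3l)}$ vanish. Riemann's bilinear relations give
\begin{equation}\label{Aexp}
A(k)=-\sum_{r\ge1}r^{-1}U_N^{(r)}\kappa^{-r}\quad\text{near }P_\infty .
\end{equation}
Throughout, only finitely many of the real times $t_1=x,t_2,\dots$ are allowed to be nonzero, and $Z_N(t)=Z+\sum_rt_rU_N^{(r)}$.

\begin{theorem}[\cite{Kr77}; cf.~{\cite[Thms.~6.3, 6.5]{DGU}}]\label{fin}
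There are real constants $c_{0,N}$, $c_{1,N}$ such that
\begin{equation}\label{qN}
q_{1,N}=3\pa_1^2F_N+c_{1,N},\qquad q_{0,N}=\tfrac32\pa_1\pa_2F_N+c_{0,N},
\end{equation}
evaluated at $Z_N(t)$, solve \eqref{hier} for all $r$. The Baker--Akhiezer function
\[
\psi_N=\exp\Big(\sum_rt_rp_r(k)\Big)\frac{\Theta_N(Z_N(t)+A(k))}{\Theta_N(Z_N(t))}
\]
satisfies $L\psi_N=z(k)\psi_N$.
\end{theorem}

The constants $c_{\ell,N}$ are the means of $q_{\ell,N}$ over $\T^N$. The function $\phi_N=\psi_{N,x}/\psi_N$ is meromorphic on $\mathcal K_N$ and satisfies
\begin{equation}\label{ric}
\phi_{xx}+3\phi\phi_x+\phi^3+q_1\phi=z-q_0-\tfrac12q_{1,x}.
\end{equation}
Its Laurent coefficients at $P_\infty$ are differential polynomials in $q_0,q_1$, beginning with
\begin{equation}\label{phiexp}
\phi=\kappa-\tfrac13q_1\kappa^{-1}+\big(\tfrac16q_{1,x}-\tfrac13q_0\big)\kappa^{-2}+\cdots .
\end{equation}

\begin{lem}[cf.~\cite{DN}]\label{zeros}
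For $X\in\R^N$, the function $\Theta_N(X+A(\cdot))$ has one simple zero on each of $\Gamma_1,\dots,\Gamma_N$ and no other zeros. Its zero divisor is nonspecial.
\end{lem}

\begin{proof}
Since $\Theta_N(X)\ne0$, Riemann's theorem gives a nonspecial zero divisor of degree $N$. On $\Gamma_j$ we have $\Im A=Te_j$, where $e_j$ is the $j$th unit vector. For real $Y$, the function $e^{iY_j/2}\Theta_N(Y+iTe_j)$ is real and changes sign when $Y$ is replaced by $Y+2\pi e_j$. Hence each $\Gamma_j$ carries a zero.
\end{proof}

\section{The Boussinesq Formalism on the Gaps}\label{s3}

Let $\mathcal E$ be the prime form of $\mathcal K_N$. The Szeg\H{o} kernel with real characteristic $Z$ is defined by
\begin{equation}\label{S}
S_N(k,k';Z)\sqrt{dk}\sqrt{dk'}=\frac{\Theta_N(Z+A(k)-A(k'))}{\Theta_N(Z)\,\mathcal E(k,k')},
\end{equation}
with the sign chosen so that $S_N\sim(k-k')^{-1}$ on the diagonal. We denote by $\tau(k)$ the unit tangent to $\pa\Pi_N$, oriented so that $\Pi_N$ lies on the left. The next lemma is essentially classical \cite[Ch.~VI]{Fay}, \cite{He}. We include a proof in order to fix the signs.

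\begin{lem}\label{szego}
$S_N$ is single-valued on $D_N\times D_N$. For $k_0\in\R$, the function $f=S_N(\cdot,k_0;Z)$ has the following properties.
\begin{enumerate}
\item[(i)] $f(k)-(k-k_0)^{-1}$ is holomorphic on $D_N$, vanishes at infinity, and is $O(|k-k_*|^{-1/4})$ at each endpoint $k_*$ of a slit.
\item[(ii)] $(k-k_0)f(k)$ has no zeros in $D_N$.
\item[(iii)] On both banks of $K_j$, $j\le N$,
\begin{equation}\label{bc}
f(k)\,\tau(k)=e^{-iZ_j}f(\bar k).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
First let $Z=0$. Then $f^2dk$ is a meromorphic differential on $\mathcal K_N$ with a double pole at $k_0$. By Lemma~\ref{zeros} it has one double zero on each $\Gamma_j$, $j\geq1$, and no other zeros. Its divisor and leading coefficient are invariant under the reflection, so it is real on the ovals. It therefore has a constant sign $\ep_j$ on $\Gamma_j$.

Along a loop in $\Pi_N$ around $K_j$, the double zero and the turning of $dk$ each contribute $\pm2\pi$ to the variation of $\arg f^2$. Hence $f$ is single-valued, and $f(k)\tau(k)=\ep_jf(\bar k)$ on $\Gamma_j$. By analytic continuation, both statements hold with $k_0$ replaced by any $k'\in D_N$.

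The function $iS_N(k,\bar k;0)$ is real on $\Pi_N$, because $S_N(\cdot,\cdot;0)$ is real and antisymmetric. It has no zeros, because $\Theta_N(2i\Im A(k))>0$, and it is positive near $\R$. By the boundary relation just proved, it is asymptotic to $\ep_j/(2\operatorname{dist}(k,K_j))$ near interior points of $K_j$. Thus $\ep_j=1$.

For general $Z$, we multiply by the single-valued quotient
\[
\frac{\Theta_N(0)\,\Theta_N(Z+A(k)-A(k'))}{\Theta_N(Z)\,\Theta_N(A(k)-A(k'))}.
\]
On $\Gamma_j$ we have $A(k)=A(\bar k)+2iTe_j$, and $\Theta_N(X+2iTe_j)=e^{T_{jj}-iX_j}\Theta_N(X)$. This proves (iii). Assertion (i) expresses the regularity of $f\sqrt{dk}$ in the local coordinates $1/k$ and $(k-k_*)^{1/2}$. Assertion (ii) follows from Lemma~\ref{zeros} with $X=Z-A(k_0)$.
\end{proof}

We now rewrite \eqref{bc} as an equation in $\mathcal H=L^2(G;\C^2)$. Elements of $\mathcal H$ are extended by zero to $\R$. For a function $h$ on the slits and for $y\in\mathcal H$, put
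\[
\hat h=\big(h(k_1)\sqrt{k_1'},\,h(k_2)\sqrt{k_2'}\big),\qquad
[y,\hat h]=\frac1{2\pi i}\int_G(y_1\hat h_1+y_2\hat h_2)\,d\la .
\]
Lemma~\ref{koebe}(i) and Hypothesis~\ref{H}(ii) show that $\hat h\in\mathcal H$ whenever $h$ is polynomially bounded on the slits. With $h_k(k')=(k'-k)^{-1}$, the Cauchy transform
\[
(\mathcal Cy)(k)=[y,\hat h_k]
\]
is holomorphic on the open set $D=\C\setminus\overline{\bigcup_{j}(K_j\cup K_j^*)}$.

Let $H$ be the Hilbert transform
\[
(Hy)(\la)=\frac1{\pi i}\,\mathrm{p.v.}\!\int\frac{y(\la')}{\la'-\la}\,d\la',
\]
and put $C_\pm=(H\pm1)/2$. The operators $C_+$ and $-C_-$ are complementary orthogonal projections in $L^2(\R;\C^2)$. Let $B$ be the integral operator with matrix kernel
\[
B_{il}(\la,\la')=\frac1{\pi i}\bigg(\frac{\sqrt{k_i'(\la)}\sqrt{k_l'(\la')}}{k_l(\la')-k_i(\la)}-\frac{\delta_{il}}{\la'-\la}\bigg).
\]
By Lemma~\ref{koebe}(ii), this kernel is $O((\rho(\la)\rho(\la'))^{-1/2})$. Hence $B$ is a Hilbert--Schmidt operator on $\mathcal H$.

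For $f=h+\mathcal Cy$, put $u_{i,\pm}(\la)=f(k_i(\la\pm i0))\sqrt{k_i'(\la)}$. Plemelj's formula gives
\begin{equation}\label{plem}
u_\pm=\hat h+C_\pm y+\tfrac12By\quad\text{a.e.}
\end{equation}
The mirror image of $k_1(\la\pm i0)$ is $k_2(\la\mp i0)$, and at the former point $\tau=\pm\sqrt{k_1'}/\sqrt{k_2'}$. Thus \eqref{bc} is equivalent to
\begin{equation}\label{jump}
u_+=Ju_-\ \text{ on }G_j,\qquad J=J_Z=\begin{pmatrix}0&e^{-iZ_j}\\-e^{iZ_j}&0\end{pmatrix}\ \text{ on }G_j .
\end{equation}
Since $J^*=-J$ and $J^2=-1$, we have
\begin{equation}\label{alg}
C_+-JC_-=\tfrac12(1-J)(H+J),
\end{equation}
and $1-J$ is invertible.

For $N\in\overline\N=\N\cup\{\infty\}$, let $\chi_N$ denote multiplication by the characteristic function of $G^N=\bigcup_{j\le N}G_j$. Define operators on $\mathcal H$ by
\begin{equation}
V_N(Z)=\chi_N(H+J_Z)\chi_N+1-\chi_N,\qquad W_N(Z)=V_N(Z)+\chi_NB\chi_N .
\end{equation}
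By \eqref{plem} and \eqref{alg}, if $y=\chi_Ny$, then $f=h+\mathcal Cy$ satisfies \eqref{bc} for all $j\le N$ if and only if
\begin{equation}\label{ie}
W_N(Z)y=-2\chi_N\hat h .
\end{equation}
Lemma~\ref{szego} and Cauchy's formula now give the following.

\begin{lem}\label{sol}
Let $N\in\N$, $Z\in\T^\infty$, and $k_0\in\R$. Then $S_N(\cdot,k_0;Z)=h_{k_0}+\mathcal Cy$, where $y=\chi_Ny\in\mathcal H$ solves \eqref{ie} with $h=h_{k_0}$.
\end{lem}

\section{Boussinesq Potentials of Infinite Genus}\label{s4}

We begin with the estimate for which homogeneity is needed.

\begin{lem}\label{unif}
The operators $V_N(Z)$ are invertible, and $\|V_N(Z)^{-1}\|\le C(\eta)$ for all $N\in\overline\N$ and $Z\in\T^\infty$.
\end{lem}

\begin{proof}
The adjoint of $V_N(Z)$ is obtained by adding $\pi$ to every $Z_j$. It therefore suffices to bound $V_N(Z)$ from below.

Let $y=\chi_Ny$, and let $u(z)=(2\pi i)^{-1}\int y(\la)(\la-z)^{-1}d\la$. In this proof $u_\pm=C_\pm y$ are the boundary values of $u$, and
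\[
g=\chi_N(u_+-Ju_-),\qquad U=|u_+|+|u_-|,\qquad E_N=\R\setminus G^N .
\]
By \eqref{alg}, $\|g\|\le\|V_N(Z)y\|$. Also $\|y\|\le\|U\|$. So we have to prove $\|U\|\le C\|g\|$, the norms being those of $L^2(\R)$.

\emph{Step 1: the estimate on $E_N$.} The functions $u_+$ and $u_-$ are orthogonal, they coincide on $E_N$, and $\Re\langle Ju_-,u_-\rangle=0$ pointwise. Hence
\[
0=\Re\int_\R\langle u_+,u_-\rangle=\int_{E_N}|u_-|^2+\Re\int_{G^N}\langle g,u_-\rangle ,
\]
and therefore
\begin{equation}\label{onE}
\|U1_{E_N}\|^2\le4\|g\|\,\|U\| .
\end{equation}

\emph{Step 2: the estimate on the gaps.} Fix $j\le N$. Let $b_j$ be the Cauchy integral of $g1_{G_j}$, and put $Y_j=|b_{j,+}|+|b_{j,-}|$. Then $\sum_j\|Y_j\|^2\le2\|g\|^2$. Define
\[
\Psi_j=u-b_j\ \text{ on }\C_+,\qquad \Psi_j=(J|_{G_j})u-b_j\ \text{ on }\C_- .
\]
This function belongs to $H^2$ in both half-planes, and its boundary values are bounded by $U+Y_j$. They agree on $G_j$, so $\Psi_j$ is holomorphic across $(\alpha_j,\beta_j)$.

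Let $\la\in(\alpha_j,\beta_j)$ and $d=\min(\la-\alpha_j,\beta_j-\la)$. We apply the mean value inequality to $\ln|\Psi_j|$ on the disk $|z-\la|<d$, and then Poisson's inequality in each half-plane. This yields
\[
\ln|\Psi_j(\la)|\le\int_\R\varpi_\la(\xi)\ln(U+Y_j)(\xi)\,d\xi ,
\]
where $\varpi_\la(\xi)$ is the average of $|\Im z|/(\pi|\xi-z|^2)$ over the disk. We have $\varpi_\la(\xi)=d^{-1}\varpi((\xi-\la)/d)$ for a fixed probability density $\varpi$, which is comparable to $(1+\xi^2)^{-1}$.

Hypothesis~\ref{H}(i), applied at the endpoint of $G_j$ nearest to $\la$, gives $|E_N\cap(\la-2d,\la+2d)|\ge\eta d$. Thus $\int_{E_N}\varpi_\la\ge\gamma$, where $\gamma>0$ depends only on $\eta$.

For $0<\ep<1$, let $\omega=\ep^{-1}$ on $E_N$ and $\omega=1$ on $G^N$. Then
\[
\ln|\Psi_j(\la)|\le\gamma\ln\ep+\int_\R\varpi_\la\ln\big(\omega\,(U+Y_j)\big).
\]
Let $M$ denote the Hardy--Littlewood maximal operator. Jensen's inequality gives
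\[
|\Psi_j(\la)|\le C\ep^\gamma\,(MU)(\la)+C\ep^{\gamma-1}\big(M(U1_{E_N})+MY_j\big)(\la).
\]
On $G_j$ we have $|u_+|\le|\Psi_j|+Y_j$ and $|u_-|\le|u_+|+|g|$. We square, integrate over $G_j$, sum over $j$, and use the boundedness of $M$ on $L^2$. The result is
\[
\|U\|\le C\ep^\gamma\|U\|+C\ep^{\gamma-1}\big(\|U1_{E_N}\|+\|g\|\big)
\]
with an absolute constant $C$. Choose $\ep$ so that $C\ep^\gamma\le1/2$. Then \eqref{onE} yields $\|U\|\le C(\eta)\|g\|$.
\end{proof}

The operator $B$ is compact but need not be small. The next proof shows that it cannot destroy invertibility.

\begin{theorem}\label{inv}
$W_N(Z)$ is invertible for all $(N,Z)$ in the compact space $\overline\N\times\T^\infty$, and $W_N(Z)^{-1}$ is strongly continuous on this space.
\end{theorem}

\begin{proof}
By dominated convergence, $V_N(Z)$ is strongly continuous. By Lemma~\ref{unif}, so is its inverse. Since $B$ is compact, the compact operators
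\[
R_N(Z)=V_N(Z)^{-1}\chi_NB\chi_N
\]
depend continuously on $(N,Z)$ in norm. We have $W_N=V_N(1+R_N)$. Thus $W_N(Z)$ is Fredholm of index zero, and it suffices to show that its range is dense. Indeed, it is then invertible, and $(1+R_N(Z))^{-1}$ is norm continuous.

Fix a real interval $\Sigma$ at positive distance from $\Lambda$. A vector $y$ orthogonal to all $\hat h_{k_0}$, $k_0\in\Sigma$, satisfies $\mathcal C\bar y=0$ on $\Sigma$, so it vanishes by Lemma~\ref{uniq}. Hence these vectors span a dense subspace of $\mathcal H$. For finite $N$, the range of $W_N(Z)$ contains $(1-\chi_N)\mathcal H$ and, by Lemma~\ref{sol}, all $\chi_N\hat h_{k_0}$. It is therefore dense.

To treat $N=\infty$, fix $Z$ and $k_0\in\Sigma$. Let $y_N$, $N\in\N$, be the solutions from Lemma~\ref{sol}. We claim that they are bounded.

Suppose that $\|y_N\|\to\infty$ along a subsequence, and put $\tilde y_N=y_N/\|y_N\|$. Then $(1+R_N)\tilde y_N\to0$. Since $R_N\to R_\infty$ in norm and $R_\infty$ is compact, a further subsequence converges in norm to a unit vector $\tilde y$. On a small disk centered at $k_0$ we then have, uniformly,
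\[
\frac{(k-k_0)S_N(k,k_0;Z)}{\|y_N\|}=\frac1{\|y_N\|}+(k-k_0)(\mathcal C\tilde y_N)(k)\longrightarrow(k-k_0)(\mathcal C\tilde y)(k).
\]
By Lemma~\ref{szego}(ii), the functions on the left have no zeros. Their limit vanishes at $k_0$. By Hurwitz's theorem it vanishes identically, and Lemma~\ref{uniq} gives $\tilde y=0$. This contradiction proves the claim.

The same compactness argument now yields a subsequence of $(y_N)$ converging to a solution of $W_\infty(Z)y=-2\hat h_{k_0}$. So the range of $W_\infty(Z)$ is dense.
\end{proof}

For $i,l\ge0$ and $(N,Z)\in\overline\N\times\T^\infty$, we can now define
\begin{equation}\label{mom}
f_l(k)=k^l-2\,\mathcal C\big(W_N(Z)^{-1}\chi_N\widehat{k^l}\big)(k),\qquad
m_{il}=2\big[W_N(Z)^{-1}\chi_N\widehat{k^l},\widehat{k^i}\big].
\end{equation}
By Theorem~\ref{inv}, these are continuous functions of $(N,Z)$. In the case of $f_l$, the continuity is locally uniform in $k\in D$. Each $f_l$ satisfies \eqref{bc}.

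\begin{lem}\label{poly}
Let $N\in\N$. Each of the functions $\pa_1^sq_{0,N}$, $\pa_1^sq_{1,N}$, $s\ge0$, and $\pa_rF_N$, $r\ge1$, is a polynomial in finitely many $m_{il}$, with coefficients independent of $N$ and $Z$. Moreover,
\begin{equation}\label{expl}
\phi_N=\frac{f_1}{f_0}+m_{00},\qquad q_{1,N}=a-3(m_{00}^2+m_{01}-m_{10}).
\end{equation}
\end{lem}

\begin{proof}
For large $k$ we have $f_l=k^l+\sum_im_{il}k^{-i-1}$. Expanding $h_{k_0}$ for large $k_0$ in Lemma~\ref{sol}, we see that $-f_l$ is the coefficient of $k_0^{-l-1}$ in $S_N(\cdot,k_0;Z)$, and that
\begin{equation}\label{Sexp}
S_N(k,k_0;Z)-\frac1{k-k_0}=-\sum_{i,l\ge0}m_{il}\,k^{-i-1}k_0^{-l-1}.
\end{equation}
The prime form satisfies $\mathcal E(k,k_0)\sqrt{dk}\sqrt{dk_0}=(k-k_0)(1+O((k-k_0)^2))$. Setting $k_0=k$ in \eqref{Sexp} and using \eqref{S} and \eqref{Aexp}, we get
\[
\sum_{r\ge1}(\pa_rF_N)\,\kappa^{-r-1}\frac{d\kappa}{dk}=-\sum_{i,l\ge0}m_{il}\,k^{-i-l-2}.
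\]
Thus each $\pa_rF_N$ is a fixed linear combination of the $m_{il}$.

Let $\mathcal D$ be the zero divisor of $\Theta_N(Z+A(\cdot))$. By \eqref{S}, it is also the zero divisor of $f_0$. By \eqref{bc}, the quotient $f_l/f_0$ is a meromorphic function on $\mathcal K_N$. Its poles are bounded by $\mathcal D+lP_\infty$, and its leading term is $k^l$. Since $\mathcal D$ is nonspecial, the quotients with $l\le s$ form a basis of the space of functions with poles bounded by $\mathcal D+sP_\infty$.

The function $(\pa_x^s\psi_N)/\psi_N$ belongs to this space. Its coordinates in the basis are determined by its polynomial part at infinity, through a triangular system with unit diagonal. For $s=1$ the polynomial part is $k$. This gives the first formula in \eqref{expl}, and the second follows from \eqref{phiexp}.

For $s\ge1$, the function $(\pa_x^{s+1}\psi_N)/\psi_N$ is the sum of $\pa_x^s\phi_N=O(k^{-1})$ and a universal polynomial in $\phi_N,\dots,\pa_x^{s-1}\phi_N$. By induction on $s$, all Laurent coefficients of $\pa_x^s\phi_N$ are universal polynomials in the $m_{il}$. In view of \eqref{phiexp}, this completes the proof.
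\end{proof}

\begin{theorem}\label{stat}
As $N\to\infty$, the functions $\pa_1^sq_{0,N}$, $\pa_1^sq_{1,N}$, and $\pa_rF_N$ converge uniformly on $\T^\infty$ to continuous real functions. The function $\phi_N$ converges uniformly in $Z$ and locally uniformly in $k\in D$. The limits $\phi_\infty$ and $q_{1,\infty}$ are given by \eqref{expl} with $N=\infty$.
\end{theorem}

\begin{proof}
The first assertion follows from Lemma~\ref{poly} and the continuity of $m_{il}$ on $\overline\N\times\T^\infty$. For finite $N$, Lemma~\ref{zeros} shows that $f_0$ has no zeros in $D$. For $N=\infty$, Lemma~\ref{uniq} shows that $f_0$ does not vanish identically on any component of $D$. By Hurwitz's theorem it has no zeros there either. Hence $f_1/f_0$ is jointly continuous in $(N,Z,k)$.
\end{proof}

\section{Time-Dependent Solutions of Infinite Genus}\label{s5}

It remains to control the frequencies.

\begin{lem}\label{freq}
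For all $j$ and $r$, the limit $U^{(r)}_j=\lim_{N\to\infty}U^{(r)}_{j,N}$ exists.
\end{lem}

\begin{proof}
Let $Q_r(k)$ be the polynomial part of $\kappa^r$. Let $\mathcal X$ be the completion of $C_c^\infty(\C_+;\R)$ in the norm $\|\nabla w\|_{L^2}$. For $N\in\overline\N$, let $\mathcal X_N$ be the set of $w\in\mathcal X$ such that the trace of $\Im Q_r+w$ on each $K_j$, $j\le N$, is constant. These closed affine subspaces decrease to $\mathcal X_\infty$.

For finite $N$, the function $w_N=\Im(p_r-Q_r)$ belongs to $\mathcal X_N$. It is harmonic on $\Pi_N$ and has zero flux through every slit. It is therefore the element of least norm in $\mathcal X_N$. If $\mathcal X_\infty\ne\emptyset$, then $w_N$ converges in $\mathcal X$ to the element of least norm in $\mathcal X_\infty$. The lemma then follows from \eqref{U} and the continuity of the trace on $K_j$.

To construct an element of $\mathcal X_\infty$, parametrize each component of $I$ by $s\in\R$, with $ds=d\la/\rho(\la)$. By Hypothesis~\ref{H}(ii), $G$ has finite $s$-length $\ell$. By the same hypothesis and Lemma~\ref{koebe}(i), the function $\varphi=\Im Q_r(k_1)$ satisfies $\int_G\varphi_s^2\,ds<\infty$.

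Cut the $s$-axis into intervals $\Delta$ of length $2\ell$. On each $\Delta$, let $b$ be the absolutely continuous function that vanishes at both endpoints, has $b_s=-\varphi_s$ on $\Delta\cap G$, and has constant derivative on $\Delta\setminus G$. Since $|\Delta\setminus G|\ge|\Delta\cap G|$, we have
\[
\int_\Delta b_s^2\,ds\le2\int_{\Delta\cap G}\varphi_s^2\,ds,\qquad \int_\Delta b^2\,ds\le4\ell^2\int_\Delta b_s^2\,ds .
\]
Moreover, $\varphi+b$ is constant on each gap. Put
\[
w(k_1(\la+i\sigma))=b(\la)\Big(1-\frac{2|\sigma|}{\rho(\la)}\Big)\qquad\text{for }\la\in I,\ |\sigma|\le\rho(\la)/2,
\]
and $w=0$ elsewhere. The function $\rho$ is $1$-Lipschitz. By conformal invariance, the Dirichlet integral of $w$ is at most $C\int(b_s^2+b^2)\,ds<\infty$. The pieces of $w$ corresponding to the intervals $\Delta$ have compact support in $\C_+$, so $w\in\mathcal X$. Thus $w\in\mathcal X_\infty$.
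\end{proof}

We can now state our principal result.

\begin{theorem}\label{main}
Assume Hypothesis~\ref{H}. Let $Z\in\T^\infty$, and put $Z(t)=Z+\sum_rt_rU^{(r)}$.
\begin{enumerate}
\item[(i)] The functions $q_0(t)=q_{0,\infty}(Z(t))$ and $q_1(t)=q_{1,\infty}(Z(t))$ are real and $C^\infty$, and they solve all equations \eqref{hier} for all real times.
\item[(ii)] In any finite set of the variables $x,t_2,t_4,\dots$, these functions and all their derivatives are jointly almost periodic in the sense of Bohr. Their frequencies are finite integer combinations of the vectors $(U_j^{(r)})_r$, $j\in\N$.
\item[(iii)] The limit
\[
\vartheta(Z,t)=\lim_{N\to\infty}\frac{\Theta_N(Z_N(t))}{\Theta_N(Z)}
\]
exists locally uniformly in $t$ and is positive. Moreover,
\begin{equation}\label{final}
q_1=3\,\pa_x^2\ln\vartheta+c_1,\qquad q_0=\tfrac32\,\pa_{t_2}\pa_x\ln\vartheta+c_0,
\end{equation}
where $c_\ell=\lim_Nc_{\ell,N}$ is the mean of $q_{\ell,\infty}$ over $\T^\infty$.
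\item[(iv)] For $k\in D$, the function $\phi=\phi_\infty(k,Z(t))$ is almost periodic, and $\psi=\exp\int_0^x\phi\,dx'$ satisfies $L\psi=z(k)\psi$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{freq}, $Z_N(t)\to Z(t)$ in $\T^\infty$, locally uniformly in $t$. By Theorem~\ref{fin}, every mixed derivative of $q_{\ell,N}(Z_N(t))$ is a universal polynomial in the functions $\pa_1^sq_{0,N}$ and $\pa_1^sq_{1,N}$, evaluated at $Z_N(t)$. By Theorem~\ref{stat}, it converges locally uniformly in $t$, and its limit is a continuous function on $\T^\infty$ evaluated at $Z(t)$.

Hence $q_0$ and $q_1$ are smooth, and we may pass to the limit in \eqref{hier}. This proves (i). Continuous functions on $\T^\infty$ are uniform limits of trigonometric polynomials, which proves (ii).

Next,
\[
\ln\frac{\Theta_N(Z_N(t))}{\Theta_N(Z)}=\int_0^1\sum_rt_r\,(\pa_rF_N)(Z_N(st))\,ds .
\]
By Theorem~\ref{stat}, this expression converges locally uniformly together with its first derivatives. So do the second derivatives that occur in \eqref{qN}, since the means $c_{\ell,N}$ converge. This proves (iii).

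Finally, $\exp\int_0^x\phi_N\,dx'$ converges locally uniformly to $\psi$, and the linear equations satisfied by these functions converge to $L\psi=z(k)\psi$. This proves (iv).
\end{proof}

The next result shows that Theorem~\ref{main} goes beyond both the finite-genus and the periodic theory.

\begin{cor}\label{new}
Suppose in addition that $G$ is bounded. Then, for every $Z$ and at every time, $L$ is not periodic in $x$, and $L$ commutes with no monic differential operator of order prime to $3$.
\end{cor}

\begin{proof}
Since the times only shift $Z$, we work at $t=0$. For large $k$, the function $\phi$ is holomorphic. By passage to the limit, its Laurent series is the formal solution \eqref{phiexp} of \eqref{ric}.

If $L$ is periodic, then so is $\phi$, and $\psi$ is a Floquet solution. If $[P,L]=0$, then $P\psi/\psi$ is a Laurent series whose coefficients are independent of $x$, as one sees from $(L-z)P\psi=0$. In both cases, $(1,\phi,\phi_x+\phi^2)$ at $x=0$ is, for large $k$, an eigenvector of a $3\times3$ matrix that is entire in $z$. This is the monodromy matrix or the matrix of $P$ on $\ker(L-z)$, respectively. The asymptotics at $P_\infty$ show that its eigenvalues are simple for generic $z$. Hence $\phi$ can be continued meromorphically along every path that avoids a certain discrete set of values of $z$.

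There are infinitely many gaps in a bounded set. So we can choose a gap $G_j$ and an open interval $I'$, with $G_j\subset I'\subset I$, that avoids this discrete set. Define $\Phi_i^\pm(z)=\phi(k_i(z))$ for $z=\la\pm i\sigma$, where $\la$ runs through the component of $I$ containing $G_j$ and $0<\sigma<\rho(\la)$. These regions are connected and unbounded. The four functions are therefore continuations of the germ of $\phi$ at infinity, and they extend meromorphically across $I'$.

By \eqref{plem}, $f_0$ and $f_1$ have no jump over $E$. Thus $\Phi_2^+=\Phi_2^-$ a.e.\ on $E\cap I'$. This set has positive measure by Hypothesis~\ref{H}(i), so $\Phi_2^+=\Phi_2^-$ on $I'$. On the other hand, \eqref{jump} gives $\Phi_1^+=\Phi_2^-$ on $G_j$. Hence $\Phi_1^+\equiv\Phi_2^+$. This contradicts $\Phi_i^+(z)=k_i(z)+o(1)$ as $z\to\infty$.
\end{proof}

\section{The Gelfand--Dickey Hierarchies}\label{s6}

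Let $n\ge2$, let $z(k)=k^n+a_2k^{n-2}+\dots+a_n$ be a real polynomial, and let $\rho$ be the distance to its set of critical values. Consider the points $k\in\C_+$ at which $z(k)$ is real and is not a critical value. They form finitely many arcs $\Lambda_\nu$, and $z$ maps each $\Lambda_\nu$ bijectively onto an open interval $I_\nu$.

In each $I_\nu$, choose a finite or infinite family of gaps satisfying Hypothesis~\ref{H}, and lift it to slits in $\Lambda_\nu$. Gaps that belong to different arcs may overlap. Enumerate all the slits as $K_1,K_2,\dots$, and define $\mathcal K_N$, $\Theta_N$, and $U_N^{(r)}$ as in Section~\ref{s2}, with $\kappa=z^{1/n}$.

\begin{theorem}\label{gd}
With these data, Theorem~\ref{main} holds for the hierarchy
\[
\pa_{t_r}L=[(L^{r/n})_+,L],\qquad L=\pa_x^n+q_{n-2}\pa_x^{n-2}+\dots+q_0 .
\]
All coefficients of $L$ are uniform limits on $\T^\infty$ of their finite-genus counterparts, and \eqref{final} is replaced by $q_{n-2}=n\,\pa_x^2\ln\vartheta+c_{n-2}$.
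\end{theorem}

\begin{proof}
The function $z$ on $\mathcal K_N$ has a single pole, of order $n$. Hence Krichever's construction \cite{Kr77} gives Theorem~\ref{fin} for this hierarchy. The equation $L\psi=z\psi$ expresses $q_{n-2},\dots,q_0$ as differential polynomials in the Laurent coefficients of $\phi$, and $\phi=\kappa-q_{n-2}/(n\kappa)+\cdots$. Lemmas \ref{zeros} and \ref{szego} do not involve $z$.

Let $\mathcal H$ be the direct sum over $\nu$ of the spaces $L^2(G;\C^2)$ of the individual families, and let $H$ act on each summand separately. Lemma~\ref{unif} applies to each summand. The operator $B$ acquires additional blocks that couple different arcs. By Lemma~\ref{koebe}(ii), these blocks are Hilbert--Schmidt. In Lemma~\ref{freq}, the function $w$ is the sum of the functions constructed for the individual arcs, each of which vanishes on the other arcs.

The lemmas of Appendix~\ref{app} hold for every $n$. The remaining steps in the proofs of Theorems \ref{inv}, \ref{stat}, and \ref{main} make no use of the degree of $z$.
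\end{proof}

For $n=2$ this is a version of the known results \cite{SY,BDGL,EVY} for KdV, under more restrictive assumptions than those of \cite{EVY}. The new cases are $n\ge3$.

\appendix

\section{Inverse Branches of a Real Polynomial}\label{app}

Here $z(k)$ is any real polynomial of degree at least two, and $\rho$ is the distance to its critical values. A \emph{branch} is a continuous nonreal solution $k(\la)$ of $z(k)=\la$, defined on a maximal real interval free of critical values. We write $\rho=\rho(\la)$ and $\rho'=\rho(\la')$. For the theorems of Koebe and Privalov we refer to \cite{Po}.

\begin{lem}\label{koebe}
\begin{enumerate}
\item[(i)] Every branch $k$ extends univalently to the disk $|z-\la|<\rho$, where it omits real values. Moreover, $\rho\,|k'(\la)|\le4|\Im k(\la)|$.
\item[(ii)] If $k$ and $\tilde k$ are different branches, then
\[
\frac{\sqrt{k'(\la)}\sqrt{k'(\la')}}{k(\la')-k(\la)}-\frac1{\la'-\la}
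\qquad\text{and}\qquad
\frac{\sqrt{k'(\la)}\sqrt{\tilde k'(\la')}}{\tilde k(\la')-k(\la)}
\]
are bounded in modulus by $C(\rho\rho')^{-1/2}$, with an absolute constant $C$. The same bound holds for $(\la'-\la)^{-1}$ if a critical value lies between $\la$ and $\la'$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The disk contains no critical value, so $k$ extends to it as a right inverse of $z$. It is nonreal on the real diameter, and it is nonreal elsewhere because $z$ is a real polynomial. The inequality is Koebe's one-quarter theorem.

(ii) The point $\tilde k(\la')$ does not lie in the image of this disk under $k$. Hence $|\tilde k(\la')-k(\la)|\ge\rho|k'(\la)|/4$. By symmetry, the same distance is at least $\rho'|\tilde k'(\la')|/4$. Taking the geometric mean bounds the second expression.

For the first expression, suppose that $|\la-\la'|\ge\rho/2$. Then also $|\la-\la'|\ge\rho'/3$. The same argument, applied to disks of radii $\rho/2$ and $\rho'/3$, bounds each of the two terms.

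If $|\la-\la'|\le\rho/2$, the expression equals
\[
\rho^{-1}\Big(\frac{\sqrt{g'(\zeta)}}{g(\zeta)}-\frac1\zeta\Big),\qquad \zeta=\frac{\la'-\la}\rho,
\]
where $g(\zeta)=\zeta+\cdots$ is univalent on the unit disk. The function in parentheses is holomorphic. By Koebe's distortion theorem and the maximum principle, it is bounded on $|\zeta|\le1/2$ by an absolute constant. Since $\rho'\le3\rho/2$, the bound follows.

In the last case, $|\la-\la'|\ge\rho+\rho'$.
\end{proof}

\begin{lem}\label{uniq}
Let $y\in\mathcal H$ and $c\in\C$. If $c+\mathcal Cy$ vanishes on a nonempty open subset of $D$, then $y=0$ and $c=0$.
\end{lem}

\begin{proof}
Let $\Lambda^*$ be the mirror image of $\Lambda$, and let $f=c+\mathcal Cy$. The closure of $\Lambda\cup\Lambda^*$ consists of finitely many arcs and points, and $f$ is holomorphic on its complement.

By \eqref{plem}, $f$ has nontangential limits a.e.\ from both sides of each arc. These limits agree over $E$. By Hypothesis~\ref{H}(i), the part of each arc lying over $E$ has positive length. So if $f$ vanishes on one side of an arc, Privalov's uniqueness theorem shows that it vanishes on the other side as well.

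Any two components of the complement can be joined by a path that crosses finitely many arcs. Hence $f\equiv0$. Its jump $y$ therefore vanishes, and then so does $c$.
\end{proof}

\end{document}
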